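\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hm}{\hat{\mathfrak{h}}_{-}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\End}{End}

\title{\bf Meromorphic open-string vertex algebras\\ and coherent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Huang's theorem that the tensor algebra of
$\h\otimes t^{-1}\C[t^{-1}]$ is a meromorphic open-string vertex algebra.
Instead of proving a noncommutative Wick theorem, we evaluate the vertex
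operators on ordered products $(\one+\ep_1f_1)\cdots(\one+\ep_kf_k)$ with
$\ep_i^2=0$. These products are eigenvectors of the annihilation operators,
and the vertex operator map sends any two of them to a scalar multiple of a
third. Rationality, associativity and the $D$-commutator formula are read off
from the resulting identity. The space $\h$ and its bilinear form are
arbitrary. We also apply the argument to Huang's left modules.
\end{abstract}

\tableofcontents

\section{Introduction}

The vertex operators of a vertex algebra \cite{B1,FLM} are both associative
and commutative in a suitable sense. Huang and Kong kept only associativity in
their notion of open-string vertex algebra \cite{HK}, and in \cite{H1} Huang
singled out the meromorphic ones, whose correlation functions are rational.
The main result of \cite{H1}, Theorem 5.1 there, provides the basic example.
For a vector space $\h$ with a nondegenerate bilinear form, normal ordered
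products make the tensor algebra $T(\hm)$ of
$\hm=\h\otimes t^{-1}\C[t^{-1}]$ into a meromorphic open-string vertex
algebra. The algebras attached to Riemannian manifolds in \cite{H2} are built
from this example.

Huang's proof rests on a Wick theorem. A sum over shuffles is used to multiply
a normal ordered product by one field, and an induction then expands the
product of two normal ordered products. Iterates need a further calculation,
and the $D$-commutator formula a further induction. Fiordalisi and Qi
\cite{FQ} treated the fermionic analogue, and recently Fang, Huang and Qi
\cite{FHQ} treated bosons and fermions together. These two papers use a
theorem of Qi \cite{Q} to reduce rationality to weak associativity, and their
main step is again a generalized Wick theorem.

In this paper we prove Huang's theorem without expanding any product into
contractions. We adjoin commuting scalars $\ep_i$ with $\ep_i^2=0$ and
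consider the \emph{coherent elements}
\[
P=(\one+\ep_1f_1)\cdots(\one+\ep_kf_k),\qquad f_i\in\hm .
\]
The word $f_1\cdots f_k$ is a coefficient of $P$, so nothing is lost by
working with such elements. The annihilation operators act on $P$ by scalars,
and these scalars depend only on $\bar P=\sum_i\ep_if_i$, not on the order of
the factors. A few lines then give
\begin{equation}\label{intro}
Y(P,x)Q=e^{(\bar P,\bar Q)_x}\,(e^{xD}P)\,Q
\end{equation}
for coherent $P$ and $Q$, where $D$ is the translation operator and
$(\cdot,\cdot)_x$ is the two-point function. The right-hand side is a scalar
times a coherent element. Hence \eqref{intro} can be substituted into itself,
and this gives products of any length, as well as iterates, in closed form.
The proof uses the Leibniz rule, Taylor's formula and the geometric series. It
needs no Wick theorem, no general criterion for rationality and no result on
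vertex algebras.

The ideas behind \eqref{intro} have well-known commutative antecedents.
Calculating with eigenvectors of annihilation operators is the method of
coherent states (see \cite[Appendix 7.A]{GSW}), and \eqref{intro} has the form
of the standard formula for lattice vertex operators \cite{FLM}. Borcherds
\cite{B2} constructed vertex algebras by twisting commutative cocommutative
bialgebras by bicharacters; for the relation between such twistings and Wick's
theorem, see \cite{BFFO}. Our coherent elements are group-like for the
coproduct in which $\hm$ is primitive, and \eqref{intro} is a twisting of this
kind written on group-like elements. In the noncommutative setting, the closest
general constructions are Li's smash product \cite{L} and the deformation
theorem of Jing, Kong, Li and Tan \cite{JKLT}, whose deformed vertex operators
have the same shape as \eqref{Y} below. None of these results is used here.
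Our contribution is the observation that ordered coherent elements reduce
Huang's theorem to a direct calculation with scalars.

Section 2 recalls the axioms, and Section 3 the vertex operators on $T(\hm)$.
In Section 4, we prove \eqref{intro} and compute products and iterates. In
Section 5, we deduce the theorem. Section 6, which is not needed for the
theorem, concerns the left modules of \cite{H1}. They satisfy all the module
axioms except the $D$-commutator formula, which holds only when the zero modes
vanish.

\section{The axioms of a meromorphic open-string vertex algebra}

In this section, we fix conventions and recall Huang's definition. Vector
spaces are over $\C$. The letters $x$ and $y$, with or without subscripts, are
commuting formal variables, the $z_i$ are complex variables, and $\p=d/dx$. A
power $(x\pm y)^n$ is expanded in nonnegative powers of the second variable.
The graded dual of $V=\coprod_nV_{(n)}$ is $V'=\coprod_nV_{(n)}^*$.

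\begin{defn}[\cite{H1}]\label{def}
Let $V=\coprod_{n\in\Z}V_{(n)}$ be a vector space graded by weights, let
$Y(\cdot,x):V\to(\End V)[[x,x^{-1}]]$ be a linear map and let $\one\in V$. The
triple $(V,Y,\one)$ is a \emph{meromorphic open-string vertex algebra} if the
following hold for all $u,u_i,v\in V$ and $v'\in V'$.
\begin{enumerate}
\item \emph{Lower bound condition}: $V_{(n)}=0$ for $n\ll0$.

\item \emph{Identity and creation properties}: $Y(\one,x)=1_V$ and
$Y(u,x)\one\in u+xV[[x]]$.

\item \emph{Rationality}: On $|z_1|>\cdots>|z_n|>0$, the product
\[
\langle v',Y(u_1,z_1)\cdots Y(u_n,z_n)v\rangle
\]
is absolutely convergent, and its sum is a rational function with poles at
most along $z_i=0$ and $z_i=z_j$ ($i\ne j$). The same is true, on
$|z_2|>|z_1-z_2|>0$, of the iterate
\[
\langle v',Y(Y(u_1,z_1-z_2)u_2,z_2)v\rangle .
\]

\item \emph{Associativity}: The product with $n=2$ and the iterate agree on
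$|z_1|>|z_2|>|z_1-z_2|>0$.

\item \emph{$\mathbf d$-bracket property}:
$[\mathbf d,Y(u,x)]=Y(\mathbf du,x)+x\p Y(u,x)$, where $\mathbf d$ acts on
$V_{(n)}$ as $n$.

\item \emph{$D$-derivative property and $D$-commutator formula}:
\[
\p Y(u,x)=Y(D_Vu,x)=[D_V,Y(u,x)],
\]
where $D_Vu$ is the coefficient of $x$ in $Y(u,x)\one$.
\end{enumerate}
It is \emph{grading restricted} if every $V_{(n)}$ is finite dimensional.
\end{defn}

\section{Vertex operators on the tensor algebra $T(\hm)$}

In this section, we describe Huang's vertex operators and record how the
generating fields behave under translation.

Let $\h$ be any vector space with any bilinear form $(\cdot,\cdot)$. Put
$\hm=\h\otimes t^{-1}\C[t^{-1}]$ and write $at^{-m}$ for $a\otimes t^{-m}$.
From now on $V=T(\hm)$ is the tensor algebra, with unit $\one$, graded so that
$at^{-m}$ has weight $m$. It is spanned by the \emph{words} $f_1\cdots f_k$
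with $k\ge0$ and \emph{letters} $f_i\in\hm$.

For $a\in\h$ and $m>0$, let $a(-m)$ be left multiplication by $at^{-m}$, let
$a(0)=0$, and let $a(m)$ be the derivation of $V$ with
\[
a(m)(bt^{-n})=m(a,b)\delta_{m,n}\one .
\]

\begin{rema}
These are the operators of \cite{H1}, where $V$ is presented as an induced
module. Indeed, in both descriptions the negative modes are left
multiplications, and $a(m)\one=0$ and $[a(m),b(-n)]=m(a,b)\delta_{m,n}$ for
$m\ge0$ and $n>0$. These relations determine $a(m)$ on every word.
\end{rema}

For $f=at^{-m}$, set
\begin{equation}\label{fields}
f^{\pm}(x)=\frac{\p^{m-1}}{(m-1)!}\sum_{\pm n>0}a(n)x^{-n-1},
\end{equation}
and extend linearly to $f\in\hm$. Huang's vertex operator for the word
$f_1\cdots f_k$ is the normal ordered product of the fields
$f_i^-(x)+f_i^+(x)$. Normal ordering places the negative modes to the left of
the positive ones and keeps the order within each group. That is,
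\begin{equation}\label{Y}
Y(f_1\cdots f_k,x)=\sum_{A\sqcup B=\{1,\dots,k\}}\
\prod_{i\in A}f_i^-(x)\prod_{i\in B}f_i^+(x).
\end{equation}
Here and below, products are written in increasing order of the index. Since
$f^+(x)V\subset V[x^{-1}]$ and $f^-(x)V\subset V[[x]]$, formula \eqref{Y}
defines a bilinear map $V\times V\to V((x))$, $(u,v)\mapsto Y(u,x)v$.

For $f,g\in\hm$, define $(f,g)_x\in\C[x^{-1}]$ by $f^+(x)g=(f,g)_x\one$. Let
$D$ be the derivation of $V$ with $D(at^{-m})=m\,at^{-m-1}$. It raises weights
by $1$, and by \eqref{fields},
\begin{equation}\label{Df}
(Df)^\pm(x)=\p f^\pm(x).
\end{equation}

\begin{lemma}\label{transl}
For $f,g\in\hm$, the operator $f^-(x)$ is left multiplication by $e^{xD}f$,
and
\[
(e^{yD}f,g)_x=(f,g)_{x+y},\qquad (f,e^{yD}g)_x=(f,g)_{x-y}.
\]
\end{lemma}

\begin{proof}
We have $e^{xD}(at^{-1})=\sum_{n>0}at^{-n}x^{n-1}$. This is the first
assertion for $f=at^{-1}$, and differentiating in $x$ gives it for
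$f=at^{-m}$. Next,
\[
(at^{-m},bt^{-n})_x=\frac{\p^{m-1}}{(m-1)!}\,n(a,b)x^{-n-1}
=(a,b)\frac{\p^{m-1}}{(m-1)!}\frac{(-\p)^{n-1}}{(n-1)!}\,x^{-2}.
\]
Hence $(Df,g)_x=\p(f,g)_x=-(f,Dg)_x$. Now apply Taylor's formula.
\end{proof}

\section{Coherent elements and their vertex operators}

In this section, we prove the identity \eqref{intro} and substitute it into
itself.

Let $R=\C[\ep_1,\dots,\ep_N]/(\ep_1^2,\dots,\ep_N^2)$. We extend scalars to
$R$, and we also allow power series in a finite, possibly empty, list
$\mathbf y$ of variables other than $x$. All linear and multilinear maps are
extended $R$-linearly and coefficientwise in $\mathbf y$. Formula \eqref{Y}
and Lemma \ref{transl} are multilinear in the letters, so they remain valid.

\begin{defn}
An element of $(V\otimes R)[[\mathbf y]]$ is \emph{coherent} if it has the
form
\[
P=(\one+f_1)\cdots(\one+f_k),\qquad k\ge0,
\]
where each $f_i$ lies in $\ep_j(\hm\otimes R)[[\mathbf y]]$ for some $j$
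depending on $i$. We write $\bar P=f_1+\cdots+f_k$ for the component of $P$ of
tensor degree one.
\end{defn}

Since $D$ is a derivation, $e^{yD}$ is multiplicative. Thus if $P$ and $Q$ are
coherent, so are $PQ$ and $e^{yD}P$ (with $y$ added to $\mathbf y$), and
\begin{equation}\label{bar}
\overline{PQ}=\bar P+\bar Q,\qquad \overline{e^{yD}P}=e^{yD}\bar P .
\end{equation}
The scalar $(\bar P,\bar Q)_x\in R[x^{-1}][[\mathbf y]]$ is nilpotent, so its
exponential is a finite sum.

\begin{prop}\label{key}
For coherent $P$ and $Q$,
\begin{equation}\label{main}
Y(P,x)Q=e^{(\bar P,\bar Q)_x}\,(e^{xD}P)\,Q .
\end{equation}
\end{prop}

\begin{proof}
Write $P=\prod_i(\one+f_i)$ and $Q=\prod_j(\one+g_j)$. Because the $\ep$'s
have square zero, a multilinear expression vanishes if some $f_i$ or some
$g_j$ occurs in it twice. We first note that
\begin{equation}\label{factor}
Y(P,x)=\prod_i\bigl(1+f_i^-(x)\bigr)\prod_i\bigl(1+f_i^+(x)\bigr).
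\end{equation}
Indeed, the right-hand side is the sum of
$\prod_{i\in A}f_i^-(x)\prod_{i\in B}f_i^+(x)$ over all pairs of subsets $A$,
$B$. The terms with $A\cap B\neq\emptyset$ vanish, and by \eqref{Y} the others
add up to $Y(P,x)$.

Next, $f_i^+(x)(\one+g_j)=(f_i,g_j)_x\one=(f_i,g_j)_x(\one+g_j)$. Since
$f_i^+(x)$ is a derivation, it follows that $f_i^+(x)Q=(f_i,\bar Q)_xQ$. This
eigenvalue has square zero, so
\[
\bigl(1+f_i^+(x)\bigr)Q=e^{(f_i,\bar Q)_x}Q .
\]
Thus the second product in \eqref{factor} multiplies $Q$ by
$e^{(\bar P,\bar Q)_x}$. By Lemma \ref{transl}, the first is left
multiplication by $\prod_i(\one+e^{xD}f_i)=e^{xD}P$.
\end{proof}

\begin{cor}\label{cor}
Let $P_1,P_2,\ldots\in V\otimes R$ be coherent, and put
$c_{ij}(x)=e^{(\bar P_i,\bar P_j)_x}\in R[x^{-1}]$. Then, with $x_{n+1}=0$,
\begin{multline}\label{product}
Y(P_1,x_1)\cdots Y(P_n,x_n)P_{n+1}\\
=\Bigl(\prod_{1\le i<j\le n+1}c_{ij}(x_i-x_j)\Bigr)
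(e^{x_1D}P_1)\cdots(e^{x_nD}P_n)P_{n+1}
\end{multline}
in $(V\otimes R)((x_1))\cdots((x_n))$, and
\begin{multline}\label{iterate}
Y(Y(P_1,x_0)P_2,x_2)P_3\\
=c_{12}(x_0)\,c_{13}(x_2+x_0)\,c_{23}(x_2)\,
(e^{(x_2+x_0)D}P_1)(e^{x_2D}P_2)P_3
\end{multline}
in $(V\otimes R)((x_2))((x_0))$.
\end{cor}

\begin{proof}
The element $Q=(e^{x_2D}P_2)\cdots(e^{x_nD}P_n)P_{n+1}$ is coherent. By
\eqref{bar} and Lemma \ref{transl},
\[
(\bar P_1,\bar Q)_{x_1}=\sum_{j=2}^{n+1}(\bar P_1,\bar P_j)_{x_1-x_j}.
\]
So \eqref{main} gives
$Y(P_1,x_1)Q=\prod_{j>1}c_{1j}(x_1-x_j)\cdot(e^{x_1D}P_1)Q$, and
\eqref{product} follows by induction on $n$.

Similarly, $Y(P_1,x_0)P_2=c_{12}(x_0)P$, where $P=(e^{x_0D}P_1)P_2$ is
coherent and
\[
(\bar P,\bar P_3)_{x_2}
=(\bar P_1,\bar P_3)_{x_2+x_0}+(\bar P_2,\bar P_3)_{x_2}.
\]
Applying \eqref{main} to $Y(P,x_2)P_3$ gives \eqref{iterate}.
\end{proof}

\section{The meromorphic open-string vertex algebra $T(\hm)$}

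In this section, we deduce Huang's theorem \cite[Theorem 5.1]{H1}.

\begin{thm}\label{thm}
For any vector space $\h$ with a bilinear form, $(T(\hm),Y,\one)$ is a
meromorphic open-string vertex algebra. It is grading restricted if
$\dim\h<\infty$.
\end{thm}

\begin{proof}
Let $u_1,\dots,u_{n+1}$ be words with $N$ letters in all. Give each of these
letters $f$ its own parameter $\ep_j$, and replace $f$ by $\one+\ep_jf$. This
turns the $u_i$ into coherent elements $P_i$, and any multilinear expression
in the $u_i$ is the coefficient of $\ep_1\cdots\ep_N$ in the same expression in
the $P_i$. Hence a multilinear axiom may be checked on coherent elements of
$V\otimes R$, with convergence and rationality understood componentwise in the
finite-dimensional space $R$.

\emph{Rationality and associativity.} An element $v'\in V'$ vanishes in all
large weights, and $D$ raises weights. Therefore
\[
F=\Bigl(\prod_{1\le i<j\le n+1}c_{ij}(z_i-z_j)\Bigr)
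\bigl\langle v',(e^{z_1D}P_1)\cdots(e^{z_nD}P_n)P_{n+1}\bigr\rangle,
\qquad z_{n+1}=0,
\]
is a polynomial over $R$ in the $z_i^{\pm1}$ ($i\le n$) and the
$(z_i-z_j)^{-1}$ ($i<j\le n$). By \eqref{product}, the product is obtained from
$F$ by expanding each $(z_i-z_j)^{-1}$ as a geometric series in $z_j/z_i$. It
thus converges absolutely to $F$ when $|z_1|>\cdots>|z_n|>0$. By
\eqref{iterate}, the iterate is obtained from the same $F$, with $n=2$, by
writing $z_1=z_2+(z_1-z_2)$ and expanding $z_1^{-1}$ as a geometric series in
$(z_1-z_2)/z_2$. It thus converges absolutely to $F$ when $|z_2|>|z_1-z_2|>0$.
This proves both axioms.

\emph{The vacuum.} The case $k=0$ of \eqref{Y} is $Y(\one,x)=1_V$. The case
$Q=\one$ of \eqref{main} gives $Y(u,x)\one=e^{xD}u$. This proves the creation
property and shows that $D_V=D$.

\emph{The operator $D$.} By \eqref{Y}, \eqref{Df} and the Leibniz rule,
$\p Y(u,x)=Y(Du,x)$. By Lemma \ref{transl},
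$(e^{yD}\bar P,e^{yD}\bar Q)_x=(\bar P,\bar Q)_x$, so \eqref{main} gives
\[
e^{yD}Y(P,x)Q=Y(e^{yD}P,x)e^{yD}Q .
\]
Comparing the coefficients of $y$, we get $[D,Y(P,x)]Q=Y(DP,x)Q$.

\emph{The grading.} The operator $a(n)$ has weight $-n$ and occurs in
\eqref{fields} with the power $x^{-n-m}$. So for $u\in V_{(r)}$, the
coefficient of $x^s$ in $Y(u,x)$ has weight $r+s$. This is the
$\mathbf d$-bracket property. Finally, $V_{(r)}$ is a direct sum of spaces
$\h^{\otimes k}$, one for each way of writing $r=m_1+\cdots+m_k$ with all
$m_i>0$. It is zero for $r<0$, and it is finite dimensional if $\h$ is.
\end{proof}

\begin{rema}
The Wick expansion is a consequence of \eqref{product}: the coefficient of
$\ep_1\cdots\ep_N$ is a sum over all sets of disjoint pairs of letters, the two
letters of a pair coming from different words. In the preprint version of
\cite[Corollary 4.9]{H1}, the sum is written over order-reversing pairings
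only, and the other pairings have to be added. For example, if
$u=(at^{-1})^2$, the coefficient of $\one$ in $Y(u,x_1)Y(u,x_2)\one$ is
$2(a,a)^2(x_1-x_2)^{-4}$, with one term from each of two pairings. In
\cite{FHQ} the bosonic contractions are accordingly expressed by permanents.
\end{rema}

\section{Left modules for $T(\hm)$ and zero modes}

In this section, we let the zero modes act nontrivially.

A \emph{left $V$-module} in the sense of \cite{H1} is a $\C$-graded space $W$,
with the real parts of its weights bounded below, together with a linear map
$Y_W(\cdot,x):V\to(\End W)[[x,x^{-1}]]$ and an operator $D_W$ of weight $1$. It
must satisfy the identity property and axioms 3--6 of Definition \ref{def},
with $v\in W$, $v'\in W'$ and with $Y_W$ for each vertex operator acting on
$W$. The operator $D_W$ enters only in the $D$-commutator formula
$\p Y_W(u,x)=[D_W,Y_W(u,x)]$.

Let $M$ be a $\C$-graded left $T(\h)$-module on which $\h$ preserves weights,
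with the real parts of the weights bounded below. On $W=V\otimes M$, let $a(n)$
act on the first factor for $n\neq0$, and let $a(0)$ act as $a$ on the second.
For $f=at^{-m}$, put $f^0(x)=a(0)\,\p^{m-1}x^{-1}/(m-1)!$, and extend linearly.
Following \cite{H1}, define
\[
Y_W(f_1\cdots f_k,x)=\sum_{A\sqcup B\sqcup C=\{1,\dots,k\}}\
\prod_{i\in A}f_i^-(x)\prod_{i\in B}f_i^+(x)\prod_{i\in C}f_i^0(x)
\]
and $D_W=D\otimes1+1\otimes D_M$, where $D_M$ is an operator of weight $1$ on
$M$ commuting with $\h$.

\begin{thm}\label{modules}
The triple $(W,Y_W,D_W)$ satisfies all the axioms of a left $V$-module other
than the $D$-commutator formula. That formula holds if and only if $\h M=0$.
\end{thm}

\begin{proof}
Let $Z_x:V\to(\End M)[x^{-1}]$ be the algebra homomorphism with
$Z_x(f)=f^0(x)$ for $f\in\hm$. Since $(Df)^0(x)=\p f^0(x)$, we have
$Z_x(e^{yD}u)=Z_{x+y}(u)$ for letters $u$, and hence for all $u\in V$. For
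$Y_W$, the factorization \eqref{factor} acquires the third factor
$\prod_i(1+f_i^0(x))=Z_x(P)$. So for coherent $P$, $Q$ and $w\in M$,
\[
Y_W(P,x)(Q\otimes w)=Y(P,x)Q\otimes Z_x(P)w .
\]
The proof of Corollary \ref{cor} now shows that the product applied to
$P_{n+1}\otimes w$ and the iterate applied to $P_3\otimes w$ are the right-hand
sides of \eqref{product} and \eqref{iterate} tensored with
\[
Z_{x_1}(P_1)\cdots Z_{x_n}(P_n)w\qquad\text{and}\qquad
Z_{x_2+x_0}(P_1)Z_{x_2}(P_2)w,
\]
respectively. The first of these is a polynomial in the $x_i^{-1}$, and the
second is its expansion at $x_1=x_2+x_0$ for $n=2$. Rationality and
associativity follow as in Theorem \ref{thm}. The lower bound condition and
the identity property are immediate. The arguments for the $\mathbf d$-bracket
and $D$-derivative properties apply unchanged, with $f^0(x)$ alongside
$f^\pm(x)$.

If $\h M=0$, then $Y_W(u,x)=Y(u,x)\otimes1$, and the $D$-commutator formula
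follows from Theorem \ref{thm}. Conversely, for $u=at^{-1}$ that formula says
$[D_W,a(n)]=-n\,a(n-1)$. Taking $n=1$ and applying both sides to
$\one\otimes w$ gives $0=-\one\otimes aw$.
\end{proof}

\begin{rema}
Theorem 6.5 of the preprint version of \cite{H1}, whose proof is omitted there,
includes the $D$-commutator formula for every $M$. By Theorem \ref{modules},
that axiom has to be left out. No other choice of $D_W$ restores it in general:
since $b(0)$ would commute with both $D_W$ and $a(1)$, it would commute with
$a(0)=-[D_W,a(1)]$. The definition of twisted module in \cite{FHQ} does not
include an operator $D_W$.
\end{rema}

\end{document}
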